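\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[The sharp functional Pl\"unnecke--Ruzsa inequality]{The sharp Pl\"unnecke--Ruzsa inequality\\ for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Madiman, Manui, Zawalski and Zvavitch proved a Pl\"unnecke--Ruzsa-type inequality for $\alpha$-convolutions of log-concave functions on $\R^n$ with a constant $c^n$, $c<26$, and left the optimal constant open. We show that for the Asplund product the optimal constant is $\binom{n}{\lfloor n/2\rfloor}$ in every dimension, and we find it for any number of summands. For $\alpha$-concave functions with $-1/n<\alpha<0$, we obtain a constant that is optimal for even $n$, and optimal up to a factor $n/(n-1)$ for odd $n\geq3$. We also determine the exponential growth rate of the optimal constant for every choice of convolutions on the two sides of the inequality. It equals $2$, $16/7$ or $5$, and the best absolute constant is $c=5$.
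\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pl\"unnecke--Ruzsa-type inequalities for bodies and functions}

The Pl\"unnecke--Ruzsa inequality of additive combinatorics has a counterpart for convex bodies $A,B,C\subset\R^n$:
\begin{equation}\label{eq:bodies}
|A|\,|A+B+C|\leq c_n|A+B|\,|A+C|.
\end{equation}
Bobkov and Madiman \cite{BM} showed that the least admissible $c_n$ is at most $3^n$. Fradelizi, Madiman and Zvavitch \cite{FMZ} placed it between $(4/3+o(1))^n$ and $((1+\sqrt5)/2)^n$, and Ndiaye \cite{N} treated several summands.

Madiman, Manui, Zawalski and Zvavitch \cite{MMZZ} recently lifted \eqref{eq:bodies} to functions. They work in the class $C_\alpha(\R^n)$ of geometric $\alpha$-concave functions, with the $\alpha$-sum $\star_\alpha$ of Rotem \cite{Ro}. Both notions are recalled in Section~\ref{sec:notation}. The case $\alpha=0$ is that of log-concave functions and the Asplund product
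\[
(f\star_0g)(x)=\sup_y f(y)g(x-y).
\]
For $\alpha,\beta\in[-\infty,0]$, let $c_n(\alpha,\beta)$ be the least constant such that
\begin{equation}\label{eq:general}
\|f\|_1\|f\star_\alpha g\star_\alpha h\|_1\leq c_n(\alpha,\beta)\,\|f\star_\beta g\|_1\|f\star_\beta h\|_1
\end{equation}
for all $f,g,h\in C_0(\R^n)$. According to \cite[Theorem 1.2]{MMZZ}, $c_n(\alpha,\beta)\leq c^n$ with an absolute constant $c<26$. The lower bound given there is the one inherited from convex bodies, and the optimal constant is stated as an open problem.

\subsection{The sharp constant for log-concave functions}

Our main result solves this problem for the Asplund product.

\begin{theorem}\label{thm:main}
Let $f,g,h\in C_0(\R^n)$. Then
\[
\|f\|_1\|f\star_0g\star_0h\|_1\leq\binom{n}{\lfloor n/2\rfloor}\|f\star_0g\|_1\|f\star_0h\|_1 .
\]
The constant is optimal for every $n$.
\end{theorem}

The proof works for any number $m\geq2$ of summands. For a vector $\bj=(j_1,\dots,j_m)$ of nonnegative integers with sum $|\bj|=p$, put
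\[
b(\bj)=\frac{(p!)^{m-1}}{\prod_{i=1}^m(p-j_i)!},\qquad\text{and let}\qquad b_{n,m}=\max_{|\bj|=n}b(\bj).
\]
Thus $b_{n,2}=\binom n{\lfloor n/2\rfloor}$. Since $n!/(n-j)!\leq n^j$, we also have $b_{n,m}\leq n^n/n!$, with equality when $m\geq n$.

\begin{theorem}\label{thm:many}
Let $f,g_1,\dots,g_m\in C_0(\R^n)$. Then
\begin{equation}\label{eq:many}
\|f\|_1^{m-1}\|f\star_0g_1\star_0\dots\star_0g_m\|_1\leq b_{n,m}\prod_{i=1}^m\|f\star_0g_i\|_1 .
\end{equation}
The constant is optimal for all $n$ and $m$.
\end{theorem}

In \cite[Section 3.3]{MMZZ}, this inequality is obtained with the constant $c^{n(m-1)}$, $c<26$. Theorem~\ref{thm:main} also has a purely geometric consequence.

\begin{corollary}\label{cor:hull}
For convex bodies $K,L\subset\R^n$,
\[
|K\cap L|\,|\conv(K\cup L)|\leq\binom n{\lfloor n/2\rfloor}|K|\,|L|,
\]
and the constant is optimal.
\end{corollary}

With $\conv(K\cup(-L))$ on the left and the constant $2^n$, this is a known inequality of Rogers--Shephard type \cite{AGJV}. Upper bounds for $|K\cap L||K+L|$ are given by Artstein-Avidan, Chor and Ostrover \cite[Section 5]{ACO}.

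\subsection{The extension to \texorpdfstring{$\alpha$}{alpha}-concave functions}

For $\alpha\in(-1/n,0)$ and real $0\leq d\leq n$, set
\[
\gamma=-\frac1\alpha,\qquad w_d=\frac{\gamma^d\,\Gamma(\gamma-d)}{\Gamma(\gamma)}.
\]
We have $w_d\geq1$, and $w_d=\prod_{j=1}^d(1+j\alpha)^{-1}$ when $d$ is an integer. For $\alpha=0$ we put $w_d=1$. The next inequality appears in \cite[Theorem 1.3]{MMZZ} with the constant $c^nw_n^2$, $c<26$.

\begin{theorem}\label{thm:alpha}
Let $\alpha\in(-1/n,0)$ and $f,g,h\in C_\alpha(\R^n)$. Then
\[
\|f\|_1\|f\star_\alpha g\star_\alpha h\|_1\leq\binom n{\lfloor n/2\rfloor}\frac{w_n}{w_{n/2}^2}\,\|f\star_\alpha g\|_1\|f\star_\alpha h\|_1 .
\]
The constant is optimal for even $n$. For odd $n\geq3$, it is at most $n/(n-1)$ times the optimal one.
\end{theorem}

Since $g\star_\alpha h\leq f\star_\alpha g\star_\alpha h$, the right-hand sides in Theorems~\ref{thm:main} and~\ref{thm:alpha} also bound $\|f\|_1\|g\star_\alpha h\|_1$. By Lemma~\ref{lem:example}, the optimality statements remain true for this quantity. This improves the constant $4^nw_n^2$ of \cite[Corollary 6.3]{MMZZ}.

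\subsection{Different convolutions on the two sides}

Our last theorem covers \eqref{eq:general} for the whole range of parameters.

\begin{theorem}\label{thm:rates}
Let $\alpha,\beta\in[-\infty,0]$. For every $n$, we have $c_n(\alpha,\beta)\leq5^n$ and $c_n(0,\beta)=\binom n{\lfloor n/2\rfloor}$. Moreover,
\[
\lim_{n\to\infty}c_n(\alpha,\beta)^{1/n}=
\begin{cases}
2,&\alpha=0,\\
16/7,&\alpha<0\text{ and }\beta<0,\\
5,&\alpha<0\text{ and }\beta=0.
\end{cases}
\]
In particular, the best absolute constant in \cite[Theorem 1.2]{MMZZ} is $c=5$.
\end{theorem}

Two questions are left open: the exact constant in Theorem~\ref{thm:alpha} for odd $n$, and the exact value of $c_n(\alpha,\beta)$ in a fixed dimension when $\alpha<0$.

\par\vspace{.2in}
\noindent{\bf Techniques.}
When the $g_i$ are indicator functions, both sides of \eqref{eq:many} expand into mixed volumes. They can then be compared term by term, as in \cite{FMZ}, using a B\'ezout-type inequality in the form given by Hu and Xiao \cite{HX}. General $g_i$ have no such finite expansion. We reduce them to indicators by a localization argument, in the spirit of Lov\'asz and Simonovits \cite{LS}. A fixed-point theorem cuts the cone over the epigraph of $-\log f$ into convex cells, in such a way that all cells grow in the same proportion when the other epigraphs are added. Each cell interacts with just one small face of each of those epigraphs, and the conditional measures on the cells are log-concave. The case of indicators therefore applies in each cell, and H\"older's inequality adds up the cells without loss.

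\par\vspace{.2in}
\noindent{\bf Outline of the paper.}
Section~\ref{sec:notation} fixes notation and lists the classical theorems that we use. Theorems~\ref{thm:main}, \ref{thm:many} and~\ref{thm:alpha} and Corollary~\ref{cor:hull} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:rates} in Section~\ref{sec:rates}. The examples giving the lower bounds are in Appendix~\ref{app}.

\section{Notations and known results}\label{sec:notation}

We write $|K|$ for volume, $|x|_1$ for the $\ell_1$-norm, and $V(K_1[j_1],\dots,K_m[j_m])$ for the mixed volume in which $K_i$ is repeated $j_i$ times; see \cite{S}. For a compact convex set $K\ni0$, the gauge $\|\cdot\|_K$ is allowed to take the value $+\infty$. Polytopes may have empty interior, and $P^y$ denotes the face of a polytope $P$ on which $\langle y,\cdot\rangle$ is \emph{minimal}.

\subsection{\texorpdfstring{$\alpha$}{alpha}-concave functions}

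Put $\Phi_\alpha(t)=(1-\alpha t)^{1/\alpha}$ for $-\infty<\alpha<0$, and $\Phi_0(t)=e^{-t}$. The class $C_\alpha(\R^n)$ consists of the functions $f=\Phi_\alpha\circ\varphi$ whose \emph{base} $\varphi:\R^n\to[0,\infty]$ is convex and lower semicontinuous, vanishes at $0$, and tends to infinity at infinity. It contains $C_0(\R^n)$. The base of $f\star_\alpha g$ is the infimal convolution of the two bases, so its epigraph is the Minkowski sum of their epigraphs. The limiting operation $\star_{-\infty}$ is the quasi-sum
\[
(f\oplus g)(x)=\sup_y\min\{f(y),g(x-y)\},
\]
under which superlevel sets are added. For $f,g\in C_0(\R^n)$ we have, by \cite[Proposition 3.2]{MMZZ},
\begin{equation}\label{eq:monotone}
f\star_0g\leq f\star_\alpha g\leq f\oplus g.
\end{equation}
The three functions coincide when $g$ is an indicator. For $f=e^{-\varphi}\in C_0(\R^n)$,
\begin{equation}\label{eq:layer}
\|f\|_1=\int_{\epi\varphi}e^{-t}\dd x\dd t=\int_0^\infty e^{-t}|\{\varphi\leq t\}|\dd t .
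\end{equation}

\subsection{Classical tools}

\begin{enumerate}
\item[(T1)] If finite concave functions converge pointwise to a finite function on an open convex set, then they converge locally uniformly, and their gradients converge almost everywhere. Every locally uniformly bounded sequence of concave functions has a convergent subsequence \cite[Theorems 10.8, 10.9, 24.5 and 25.5]{R}.

\item[(T2)] (Knaster--Kuratowski--Mazurkiewicz lemma.) Let closed subsets $F_l$ of a simplex be indexed by its vertices. If every face is covered by the sets $F_l$ indexed by the vertices of that face, then the $F_l$ have a common point.

\item[(T3)] (Borell \cite{Bo}.) Let $\sigma\neq0$ be a locally finite measure on $\R^k$ such that $\sigma((1-\tau)S_0+\tau S_1)\geq\sigma(S_0)^{1-\tau}\sigma(S_1)^\tau$ for all compact $S_0,S_1$ and $\tau\in(0,1)$. Then $\sigma$ has a log-concave density with respect to Lebesgue measure on some affine subspace.

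\item[(T4)] (Optimal transport to a finite set \cite[Chapter 2]{V}.) Let $\rho\geq0$ be integrable with compact support, let $y_l$ be finitely many distinct points, and let $c_l>0$ have sum $\int\rho$. Then there are numbers $\kappa_l$ such that the polyhedra
\[
Q_l(\kappa)=\{w:\langle w,y_l\rangle-\kappa_l>\langle w,y_{l'}\rangle-\kappa_{l'}\text{ for all }l'\neq l\}
\]
have $\rho$-masses $c_l$. They maximize $\sum_l\int_{Q_l}\langle w,y_l\rangle\rho(w)\dd w$ among all partitions with these masses.

\item[(T5)] Finitely many lattice polytopes in $\R^d$ define nef divisors on a common smooth complex projective toric variety of dimension $d$. The intersection numbers of these divisors are $d!$ times the corresponding mixed volumes \cite[Section 5.4]{Fu}.

\item[(T6)] (Yau \cite{Y}.) On a compact connected K\"ahler manifold of dimension $p$, every K\"ahler class contains a K\"ahler form $\omega$ such that $\omega^p$ is a constant multiple of a prescribed smooth positive volume form.
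\end{enumerate}

\section{Sharp Pl\"unnecke--Ruzsa-type inequalities for functions}\label{sec:main}

\subsection{Preliminaries}

For $m=2$, the first lemma is due to Lehmann and Xiao \cite[Theorem 5.9]{LX} when $p=d$, and to Hu and Xiao \cite[Proposition 2.11]{HX} when $P=Q$. For $p=d$ and any $m$, it is due to Ndiaye \cite{N}. The general statement follows by combining their arguments, which build on a method of Popovici \cite{Po}. We give the short proof.

\begin{lemma}\label{lem:bezout}
Let $P,Q,K_1,\dots,K_m\subset\R^d$ be nonempty compact convex sets, let $p=|\bj|\leq d$, and put $k=d-p$. Then
\begin{multline*}
V(P[p],Q[k])^{m-1}\,V(K_1[j_1],\dots,K_m[j_m],Q[k])\\
\leq b(\bj)\prod_{i=1}^mV(K_i[j_i],P[p-j_i],Q[k]).
\end{multline*}
\end{lemma}

\begin{proof}
We may assume $p\geq1$. The inequality is continuous and homogeneous in each set. By (T5), it is therefore enough to prove it for intersection numbers of nef divisors on a smooth projective variety. After adding a small ample class and rescaling, we may take the divisors to be very ample. By Bertini's theorem, $k$ general members of the linear system of $Q$ meet in a connected manifold $Y$ of dimension $p$.

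Let $\beta_i$ be K\"ahler forms on $Y$ in the classes of the $K_i$. By (T6), the class of $P$ contains a K\"ahler form $\omega$ on $Y$ with $\beta_1^{j_1}\wedge\dots\wedge\beta_m^{j_m}=c\,\omega^p$ for a constant $c$. Define functions $u_i$ by $\beta_i^{j_i}\wedge\omega^{p-j_i}=u_i\,\omega^p$.

At a point of $Y$, choose coordinates in which $\omega$ is the identity matrix, and write $\beta_i=\sum_l\lambda_{il}v_{il}v_{il}^*$ with unit eigenvectors $v_{il}$. The coefficient of $\prod_is_i^{j_i}$ in $\det(\sum_is_i\beta_i)$ is $c\,p!/\prod_ij_i!$. By the Cauchy--Binet formula and Hadamard's inequality, this coefficient is at most
\[
\prod_{i=1}^m\ \sum_{|L|=j_i}\ \prod_{l\in L}\lambda_{il}=\prod_{i=1}^m\binom p{j_i}u_i .
\]
Hence $c\leq b(\bj)\prod_iu_i$ on $Y$. Take $m$-th roots, integrate against $\omega^p$, and apply H\"older's inequality. This gives $c\,(\int_Y\omega^p)^m\leq b(\bj)\prod_i\int_Yu_i\,\omega^p$, which is the assertion.
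\end{proof}

Next we treat indicator functions, using the usual representation of a log-concave function as a limit of marginals of convex bodies (see, e.g., \cite{KM}).

\begin{lemma}\label{lem:indicator}
Let $F$ be log-concave on $\R^d$ with $0<\|F\|_1<\infty$, and let $K_1,\dots,K_m$ be nonempty compact convex sets with $\dim(K_1+\dots+K_m)\leq n$. Then, for $s_1,\dots,s_m\geq0$,
\[
\|F\star_01_{s_1K_1+\dots+s_mK_m}\|_1=\sum_{|\bj|\leq n}a_{\bj}\,s_1^{j_1}\cdots s_m^{j_m},
\]
where $a_{\bj}\geq0$ and, with $e_i$ the standard basis of $\R^m$,
\begin{equation}\label{eq:coeff}
a_0^{m-1}a_{\bj}\leq b(\bj)\prod_{i=1}^ma_{j_ie_i}.
\end{equation}
Consequently,
\begin{equation}\label{eq:indicator}
\|F\|_1^{m-1}\|F\star_01_{K_1+\dots+K_m}\|_1\leq b_{n,m}\prod_{i=1}^m\|F\star_01_{K_i}\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $F$ is bounded and decays exponentially, and we may assume $F\leq1$. For large $N$, the set
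\[
A_N=\{(x,z)\in\R^d\times\R^N:|z|\leq1+N^{-1}\log F(x)\}
\]
is bounded and convex, with nonempty interior. Let $B_2^N$ be the unit ball of $\R^N$. For compact convex $K\subset\R^d$, monotone convergence gives
\[
\frac{|A_N+K\times\{0\}|}{|B_2^N|}=\int_{\R^d}\Big(1+\frac1N\log(F\star_01_K)\Big)_+^N\longrightarrow\|F\star_01_K\|_1 .
\]
For $K=\sum_is_iK_i$, the left-hand side is a polynomial in $s$ of degree at most $n$, with nonnegative coefficients. These coefficients satisfy \eqref{eq:coeff}. This follows from Lemma~\ref{lem:bezout} with $P=Q=\overline{A_N}$, because the multinomial coefficient $\binom{d+N}{j_1,\dots,j_m,d+N-|\bj|}$ is at most $\prod_i\binom{d+N}{j_i}$. The degrees are bounded, so the coefficients converge, and \eqref{eq:coeff} holds in the limit.

If $|\bj|=p$, then increasing $j_1$ by one multiplies $b(\bj)$ by $\prod_{i\geq2}\frac{p+1}{p+1-j_i}\geq1$. Hence $b(\bj)\leq b_{n,m}$ whenever $|\bj|\leq n$. Summing \eqref{eq:coeff} over $\bj$ gives \eqref{eq:indicator}.
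\end{proof}

We also need to disintegrate Lebesgue measure along the sets on which a convex function is affine. Caravenna and Daneri \cite{CD} proved that the conditional measures are absolutely continuous, and Ciosmak \cite{Ci} proved log-concavity for a related decomposition defined by a Lipschitz map. The proof below is a discrete form of the convexity along generalized geodesics from \cite[Chapter 9]{AGS}.

\begin{lemma}\label{lem:disintegration}
Let $\xi$ be a finite convex or concave function on a nonempty open convex set $U\subset\R^k$. There are a probability measure $\nu$ and a measurable family of locally finite measures $\sigma_y$ on $\R^k$ such that
\begin{equation}\label{eq:disintegration}
\int_UG(\nabla\xi(w),w)\dd w=\iint G(y,w)\dd\sigma_y(w)\dd\nu(y)
\end{equation}
for all Borel $G\geq0$, and such that $\nu$-almost every $\sigma_y$ has a log-concave density on an affine subspace.
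\end{lemma}

\begin{proof}
We may assume that $\xi$ is convex. Disintegrate the probability measure $c\,e^{-|w|}1_U\dd w$ with respect to $\nabla\xi$, and multiply the conditional measures by $e^{|w|}/c$. This gives \eqref{eq:disintegration}, with measures $\sigma_y$ carried by $U$.

Fix compact sets $S_0,S_1\subset U$ and $\tau\in(0,1)$, and put $S=(1-\tau)S_0+\tau S_1$. We claim that
\begin{equation}\label{eq:lc}
\sigma_y(S)\geq\sigma_y(S_0)^{1-\tau}\sigma_y(S_1)^\tau\quad\text{for $\nu$-almost every }y .
\end{equation}
If not, there are $s_0,s_1>0$ and a compact set $N$ with $\nu(N)>0$ on which
\[
\sigma_y(S_0)\geq s_0,\qquad\sigma_y(S_1)\geq s_1,\qquad\sigma_y(S)<s:=s_0^{1-\tau}s_1^\tau .
\]
For $i=0,1$, let $\rho_i(w)=1/\sigma_{\nabla\xi(w)}(S_i)$ if $w\in S_i$ and $\nabla\xi(w)\in N$, and let $\rho_i(w)=0$ otherwise. Then $\rho_i\leq1/s_i$, and $\nabla\xi$ pushes $\rho_i\dd w$ forward to $\nu|_N$.

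Choose a compact convex neighbourhood $T\subset U$ of $S_0\cup S_1$, and put
\[
\Delta(w,y)=\xi(w)-\langle w,y\rangle-\min_{w'\in T}\big(\xi(w')-\langle w',y\rangle\big),\qquad w\in T .
\]
This function is continuous, nonnegative and convex in $w$. For $w\in\inter T$, it vanishes exactly when $y\in\partial\xi(w)$.

Let $\eta>0$. Split $N$, up to a $\nu$-null set, into finitely many Borel pieces $N_l$ of positive measure, and pick $y_l\in N_l$. If the pieces have small enough diameter, then
\[
\sum_l\int_{\{\nabla\xi\in N_l\}}\Delta(w,y_l)\rho_i(w)\dd w\leq\eta^2\qquad(i=0,1).
\]
By (T4), the same bound holds when the sets $\{\nabla\xi\in N_l\}$ are replaced by polyhedra $Q_l(\kappa^i)$ with the same $\rho_i$-masses $\nu(N_l)$. Let
\[
G_l^i=\{w\in S_i\cap Q_l(\kappa^i):\Delta(w,y_l)\leq\eta\}.
\]
By Markov's inequality, $G^i_l$ has $\rho_i$-mass $\nu(N_l)-\varepsilon_l^i$, where $\varepsilon^i_l\geq0$ and $\sum_l\varepsilon_l^i\leq\eta$. Hence $|G_l^i|\geq s_i(\nu(N_l)-\varepsilon_l^0-\varepsilon_l^1)$.

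The set $(1-\tau)G_l^0+\tau G_l^1$ lies in $Q_l((1-\tau)\kappa^0+\tau\kappa^1)$, so these sets are pairwise disjoint. By the convexity of $\Delta(\cdot,y_l)$, they all lie in
\[
S^\eta=\{w\in S:\min_{y\in N}\Delta(w,y)\leq\eta\}.
\]
The Brunn--Minkowski inequality now gives $|S^\eta|\geq s(\nu(N)-2\eta)$. On the other hand, as $\eta\to0$,
\[
|S^\eta|\longrightarrow|\{w\in S:\nabla\xi(w)\in N\}|=\int_N\sigma_y(S)\dd\nu(y)<s\,\nu(N).
\]
This contradiction proves \eqref{eq:lc}.

For almost every $y$, \eqref{eq:lc} thus holds simultaneously for all rational $\tau$ and all finite unions $S_0,S_1$ of closed rational boxes in $U$. By the regularity of $\sigma_y$, it then holds for all $\tau$ and all compact sets, and (T3) applies.
\end{proof}

\subsection{Balanced decompositions of a cone}

Let $\cA\neq\R^d$ be a closed convex cone in $\R^d$ with an interior point $u$. The set
\[
\Omega=\{q\in\R^d:\langle q,\cdot\rangle\geq0\text{ on }\cA,\ \langle q,u\rangle=1\}
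\]
is nonempty and compact. Let $\mathrm d\mu=e^{-W}\mathrm dx$, where $W:\R^d\to\R$ is convex, and assume that $\mu(\cA+P)<\infty$ for every polytope $P$.

Let $\mathcal Z$ be the set of upper semicontinuous, concave, positively homogeneous functions $\zeta:\cA\to[0,\infty)$ with $\zeta(u)=1$. Such a function satisfies $\zeta(x+x')\geq\zeta(x)$ for $x,x'\in\cA$. Hence $\zeta(x)\leq C|x|$, where $C$ depends only on $\cA$ and $u$. Given $\zeta\in\mathcal Z$, put
\[
\Sigma=\{y:\langle y,\cdot\rangle\geq\zeta\text{ on }\cA\},\qquad
\cA_y=\{x\in\cA:\langle y,x\rangle=\zeta(x)\}\quad(y\in\Sigma).
\]
The cells $\cA_y$ are convex, and the set of pairs $(y,x)$ with $y\in\Sigma$ and $x\in\cA_y$ is closed. For a polytope $P$, define a concave function on $\cA+P$ by
\[
\zeta_P(z)=\max\{\zeta(x):x\in\cA,\ z-x\in P\}.
\]
We have
\[
\sup_{\cA+P}\big(\zeta_P-\langle y,\cdot\rangle\big)=\sup_{\cA}\big(\zeta-\langle y,\cdot\rangle\big)-\min_P\langle y,\cdot\rangle .
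\]
This supremum is finite only for $y\in\Sigma$, and is then attained exactly on $\cA_y+P^y$. Therefore, for almost every $z\in\cA+P$,
\begin{equation}\label{eq:cells}
\nabla\zeta_P(z)\text{ is the unique }y\in\Sigma\text{ such that }z\in\cA_y+P^y .
\end{equation}
Let $\nu_P$ be the image of $\mu|_{\cA+P}$ under $\nabla\zeta_P$, and write $\nu_0$ when $P=\{0\}$. The next lemma chooses $\zeta$ so that adding a given polytope enlarges all cells in the same proportion.

\begin{lemma}\label{lem:balance}
For every polytope $D$, there is $\zeta\in\mathcal Z$ such that $\nu_D=R\,\nu_0$, where $R=\mu(\cA+D)/\mu(\cA)$.
\end{lemma}

\begin{proof}
For $y\in\Sigma$ we have $\langle y,u\rangle\geq1$ and $[y]:=y/\langle y,u\rangle\in\Omega$. Let $\hat\nu_P(\zeta)$ be the image of $\nu_P/\mu(\cA+P)$ under $y\mapsto[y]$. It is a probability measure on $\Omega$.

\smallskip\noindent\textbf{Step 1: continuity.}
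Suppose that $\zeta_k,\zeta\in\mathcal Z$ and $\zeta_k\to\zeta$ on $\inter\cA$. Let $z\in\inter(\cA+P)$, and let $\eta>0$ be small. We have $\zeta_k(x)\leq\zeta_k(x+\eta u)$ on $\cA$, the same holds for $\zeta$, and the convergence is uniform on compact subsets of $\inter\cA$. Hence
\[
\zeta_P(z-\eta u)\leq\liminf_k(\zeta_k)_P(z)\leq\limsup_k(\zeta_k)_P(z)\leq\zeta_P(z+\eta u).
\]
So $(\zeta_k)_P\to\zeta_P$ on $\inter(\cA+P)$. By (T1) and dominated convergence, $\hat\nu_P(\zeta_k)\to\hat\nu_P(\zeta)$ weakly.

\smallskip\noindent\textbf{Step 2: approximate solutions.}
Let $\varepsilon>0$. Choose distinct points $q_1,\dots,q_L\in\Omega$ and a continuous partition of unity $\theta_1,\dots,\theta_L$ on $\Omega$, with $\theta_l$ supported within distance $\varepsilon$ of $q_l$. For $v$ in the simplex $\{v\in\R^L_+:\sum_lv_l=1\}$, put
\[
\zeta^v(x)=\Big(\max_lv_l\Big)\min_{l:\,v_l>0}\frac{\langle q_l,x\rangle}{v_l}.
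\]
Then $\zeta^v\in\mathcal Z$, and $\zeta^v(x)$ is continuous in $v$ for each $x\in\inter\cA$. The measure $\hat\nu_0(\zeta^v)$ is carried by $\{q_l:v_l>0\}$. By Step 1, the functions
\[
a_l(v)=\hat\nu_0(\zeta^v)(\{q_l\}),\qquad a_l'(v)=\int_\Omega\theta_l\dd\hat\nu_D(\zeta^v)
\]
are continuous. Moreover,
\[
\sum_{l:\,v_l>0}a_l(v)=1\geq\sum_{l:\,v_l>0}a_l'(v).
\]
Thus (T2) applies to the closed sets $\{a_l\geq a_l'\}$, and they have a common point $v$. Both families have sum $1$, so $a_l(v)=a_l'(v)$ for all $l$. Consequently, the integrals of a continuous function against $\hat\nu_0(\zeta^v)$ and $\hat\nu_D(\zeta^v)$ differ by at most its modulus of continuity at $\varepsilon$.

\smallskip\noindent\textbf{Step 3: the limit.}
Let $\varepsilon\to0$. By (T1), a subsequence of the functions from Step 2 converges on $\inter\cA$. The upper semicontinuous extension $\zeta$ of the limit belongs to $\mathcal Z$, and $\hat\nu_0(\zeta)=\hat\nu_D(\zeta)$ by Step 1.

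It remains to recover $y$ from $[y]$. The function $\zeta_P$ is positive on $\inter(\cA+P)$. So if $y=\nabla\zeta_P(z)$, there is $x\in\cA_y$ with $\langle y,x\rangle=\zeta(x)=\zeta_P(z)>0$. Hence every $\nu_P$ is carried by the Borel set
\[
\{y\in\Sigma:sy\notin\Sigma\text{ for all }0<s<1\}.
\]
On this set, $y\mapsto[y]$ is continuous and injective, hence a Borel isomorphism onto its image. Therefore $\nu_D=R\,\nu_0$.
\end{proof}

\begin{prop}\label{prop:cone}
Let $P_1,\dots,P_m$ be polytopes and let $\delta>0$. Assume that, for every $q\in\Omega$,
\begin{enumerate}
\item[(i)] $\dim(P_1^q+\dots+P_m^q)\leq n$;
\item[(ii)] for each $i$ there is $t_i\in\R$ such that $|W(x+p)-W(x)-t_i|\leq\delta$ for all $x\in\R^d$ and $p\in P_i^q$.
\end{enumerate}
Then
\[
\mu(\cA)^{m-1}\mu(\cA+P_1+\dots+P_m)\leq e^{2m\delta}\,b_{n,m}\prod_{i=1}^m\mu(\cA+P_i).
\]
\end{prop}

\begin{proof}
Take $\zeta$ and $R$ from Lemma~\ref{lem:balance} for $D=P_1+\dots+P_m$. Split $\Sigma$ into the finitely many Borel sets on which the tuple of faces $(P_1^y,\dots,P_m^y)$ is constant. We show that each nonempty piece $\Sigma'$ satisfies
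\begin{equation}\label{eq:stratum}
R^{1/m}\nu_0(\Sigma')\leq(e^{2m\delta}b_{n,m})^{1/m}\prod_{i=1}^m\nu_{P_i}(\Sigma')^{1/m}.
\end{equation}
This suffices. Indeed, summing over the pieces and using H\"older's inequality gives $R\,\mu(\cA)^m\leq e^{2m\delta}b_{n,m}\prod_i\mu(\cA+P_i)$.

For $y\in\Sigma'$, write $P_i^y=p_i+K_i$, where $p_i$ and $K_i\ni0$ do not depend on $y$. Let $t_i$ be the numbers given by (ii) for these faces. For $I\subset[m]=\{1,\dots,m\}$, let $P_I,K_I,p_I,t_I$ denote the sums over $i\in I$. The linear span $E$ of $K_{[m]}$ has dimension at most $n$, and $\Sigma'\subset E^\perp$.

Let $\pi$ be the orthogonal projection onto $E^\perp$, let $U$ be the interior of $\pi\cA$ in $E^\perp$, and put
\[
\xi(w)=\sup\{\zeta(x):x\in\cA,\ \pi x=w\},\qquad w\in U .
\]
This function is concave, and $0\leq\xi\leq\langle y,\cdot\rangle$ for every $y\in\Sigma'$. Suppose that $y\in\Sigma'$, $z\in\cA_y+K_I$ and $w=\pi z\in U$. Then $\xi(w)=\langle y,w\rangle$, so $y=\nabla\xi(w)$ if $\xi$ is differentiable at $w$. Hence, for every Borel set $S\subset\Sigma'$, the union $\bigcup_{y\in S}(\cA_y+K_I)$ agrees up to a null set with
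\[
\{z:\ \nabla\xi(\pi z)\in S,\ z\in\cA_{\nabla\xi(\pi z)}+K_I\}.
\]
Let $\nu$ and $\sigma_y$ be given by Lemma~\ref{lem:disintegration} for $\xi$. By \eqref{eq:cells}, Fubini's theorem and \eqref{eq:disintegration},
\begin{equation}\label{eq:density}
\nu_{P_I}(S)=\int_SJ_I(y)\dd\nu(y),
\end{equation}
where
\[
J_I(y)=\int_{E^\perp}\int_E1_{\cA_y+K_I}(w+v)\,e^{-W(w+v+p_I)}\dd v\dd\sigma_y(w).
\]
By the choice of $\zeta$, we have $J_{[m]}(y)=R\,J_\emptyset(y)<\infty$ for $\nu$-almost every $y\in\Sigma'$.

Fix such a $y$ for which, in addition, $\sigma_y$ has a log-concave density $\rho$ on an affine subspace $H\subset E^\perp$. On the affine space $H+E$, the function
\[
F(z)=1_{\cA_y}(z)\,e^{-W(z)}\rho(\pi z)
\]
is log-concave, with integral $J_\emptyset(y)$. If $x\in\cA_y$ and $z-x\in K_I$, then $\pi z=\pi x$, and applying (ii) once for each $i\in I$ gives
\[
|W(z+p_I)-W(x)-t_I|\leq|I|\delta .
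\]
Hence, with norms taken on $H+E$,
\[
e^{-|I|\delta}J_I(y)\leq e^{-t_I}\|F\star_01_{K_I}\|_1\leq e^{|I|\delta}J_I(y).
\]
If $J_\emptyset(y)>0$, we apply \eqref{eq:indicator} to $F$. The factors $e^{-t_i}$ cancel, and we obtain
\[
R\,J_\emptyset(y)^m=J_\emptyset(y)^{m-1}J_{[m]}(y)\leq e^{2m\delta}b_{n,m}\prod_{i=1}^mJ_{\{i\}}(y).
\]
This also holds when $J_\emptyset(y)=0$. Take $m$-th roots and integrate over $\Sigma'$ with respect to $\nu$. H\"older's inequality and \eqref{eq:density} then give \eqref{eq:stratum}.
\end{proof}

\subsection{Log-concave functions}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:many}]
Theorem~\ref{thm:main} is the case $m=2$ of Theorem~\ref{thm:many}, and optimality follows from Lemma~\ref{lem:example}. To prove \eqref{eq:many}, assume $\|f\|_1>0$, and write $f=e^{-\varphi}$ and $g_i=e^{-\psi_i}$.

\smallskip\noindent\textbf{Step 1: polyhedral functions with thin faces.}
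Take a dense sequence in $\epi\psi_i$ that starts at the origin, and add the upward vertical ray to the convex hull of its first $k$ points. These sets are epigraphs, and they increase to a dense convex subset of $\epi\psi_i$. A convex set has null boundary, so by \eqref{eq:layer} all the integrals in \eqref{eq:many} converge along this approximation. We may thus assume that each $\psi_i$ is piecewise affine on a polytope and infinite outside it.

Let $\delta\in(0,1)$. Choose a convex piecewise affine function $\vartheta$ on $[0,\infty)$ with $\vartheta(0)=0$, with all slopes in $[1,1+\delta]$, and with a corner at every positive multiple of $\delta$. Put $\tilde g_i=e^{-\vartheta\circ\psi_i}$. Let $B_i\subset\R^n\times\R$ be the convex hull of the graph of $\vartheta\circ\psi_i$ over its domain. It is a polytope that contains the origin and lies in $\{t\geq0\}$.

Call a face of $B_i$ \emph{lower} if it is the set of minimizers of a linear functional with positive $t$-coefficient. A lower face is the graph of $\vartheta\circ\psi_i$ over a convex set on which this function is affine. On that set, $\psi_i$ cannot take values on both sides of a multiple of $\delta$. Otherwise, the convex function $\psi_i=\vartheta^{-1}\circ(\vartheta\circ\psi_i)$ would have a concave corner along a segment. Hence $t$ varies by at most $2\delta$ on each lower face.

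\smallskip\noindent\textbf{Step 2: the cone.}
Let $A=\epi\varphi$. In $\R^{n+2}$, with coordinates $(x,t,\lambda)$, put
\[
\cA=\overline{\{(\lambda a,\lambda):a\in A,\ \lambda>0\}},\qquad W(x,t,\lambda)=t+\Lambda|\lambda-1|,
\]
where $\Lambda\geq1$. This cone has an interior point $u$ and contains $(0,1,0)$. We identify $\R^{n+1}$ with $\{\lambda=0\}$. If $B$ is the sum of some of the $B_i$, possibly none, then
\begin{equation}\label{eq:slices}
\mu(\cA+B)=\int_0^\infty e^{-\Lambda|\lambda-1|}M_B(\lambda)\dd\lambda,\qquad M_B(\lambda)=\int_{\lambda A+B}e^{-t}\dd x\dd t .
\end{equation}
Both $A$ and $B$ contain the origin and lie in $\{t\geq0\}$. So $M_B$ is non-decreasing and $M_B(\lambda)/\lambda^{n+1}$ is non-increasing. In particular, $M_B$ is continuous, it grows at most polynomially, and $\mu(\cA)<\infty$. Every polytope $P$ lies in $\cA-su$ for some $s>0$, and $W$ is Lipschitz, so $\mu(\cA+P)<\infty$ as well.

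\smallskip\noindent\textbf{Step 3: tilting.}
For $\varepsilon>0$, define a linear map and polytopes by
\[
T_\varepsilon(x,t)=(x,t,0)+\varepsilon t\,u,\qquad P_i=T_\varepsilon B_i .
\]
Let $q\in\Omega$. The functional $\langle q,T_\varepsilon\,\cdot\,\rangle$ on $\R^{n+1}$ has $t$-coefficient $\langle q,(0,1,0)\rangle+\varepsilon>0$. So the $P_i^q$ are the images of lower faces of the $B_i$, and these faces are all parallel to the $n$-dimensional kernel of that functional. This is condition (i) of Proposition~\ref{prop:cone}.

If $\varepsilon$ is small, then $|W(z+T_\varepsilon(x,t))-W(z)-t|\leq\delta$ for all $z\in\R^{n+2}$ and $(x,t)\in B_i$. By Step 1, condition (ii) holds with $3\delta$ in place of $\delta$. Therefore
\[
\mu(\cA)^{m-1}\mu\big(\cA+T_\varepsilon(B_1+\dots+B_m)\big)\leq e^{6m\delta}b_{n,m}\prod_{i=1}^m\mu(\cA+T_\varepsilon B_i).
\]

\smallskip\noindent\textbf{Step 4: the limits.}
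For $B$ as in Step 2 and $t_B=\max_Bt$, we have
\[
\cA+B+\varepsilon t_Bu\subset\cA+T_\varepsilon B\subset\cA+B .
\]
Hence $\mu(\cA+T_\varepsilon B)\to\mu(\cA+B)$ as $\varepsilon\to0$. Next, $\frac\Lambda2\mu(\cA+B)\to M_B(1)$ as $\Lambda\to\infty$, by \eqref{eq:slices}. In view of \eqref{eq:layer}, this proves \eqref{eq:many} for $\tilde g_1,\dots,\tilde g_m$, with the extra factor $e^{6m\delta}$. Finally, each $\psi_i$ is bounded on its domain, so $e^{-C\delta}g_i\leq\tilde g_i\leq g_i$ with $C$ independent of $\delta$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
We may assume $0\in K\cap L$. The infimal convolution of two gauges is the gauge of the convex hull of the union, and $\int e^{-\|x\|_K}\dd x=n!\,|K|$. So the inequality is Theorem~\ref{thm:main} for the functions with bases $\|\cdot\|_{K\cap L}$, $\|\cdot\|_K$ and $\|\cdot\|_L$.

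For optimality, let $j=\lfloor n/2\rfloor$ and $R>1$. In $\R^j_+\times\R^{n-j}_+$, take
\[
K=\{|x|_1/R+|y|_1\leq1\},\qquad L=\{|x|_1+|y|_1/R\leq1\}.
\]
Then $|\conv(K\cup L)|=R^n/n!=n!\,|K||L|$, while $|K\cap L|\to1/(j!\,(n-j)!)$ as $R\to\infty$.
\end{proof}

\subsection{The \texorpdfstring{$\alpha$}{alpha}-concave functions}

We write an $\alpha$-concave function as a mixture of powers of a log-concave one. The cost of mixing is controlled by a reverse Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:reverseCS}
Let $X$ be a positive random variable with $\E X^2<\infty$. Let $r_1,r_2$ be positive $C^1$ functions on $(0,\infty)$ such that $r_i(x)$ is non-decreasing and $r_i(x)/x$ is non-increasing. Then
\[
\Theta(r_1,r_2):=\frac{\E\,r_1(X)^2\;\E\,r_2(X)^2}{\big(\E\,r_1(X)r_2(X)\big)^2}\leq\frac{\E X^2}{(\E X)^2}.
\]
\end{lemma}

\begin{proof}
All the expectations are finite, since $r_i(x)\leq r_i(1)\max\{1,x\}$. We use a standard comparison. Let $Y,Z$ be positive square-integrable functions of $X$ such that $Y$ and $Z/Y$ are monotone in the same direction. Then
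\begin{equation}\label{eq:lorenz}
\frac{\E Y^2}{(\E Y)^2}\leq\frac{\E Z^2}{(\E Z)^2}.
\end{equation}
Indeed, normalize so that $\E Y=\E Z$. Then $Z-Y$ changes sign at most once, and $Y+Z$ is monotone in the same direction as $Z/Y$. So $(Z-Y)(Z+Y-c)\geq0$ almost surely for some constant $c$, and taking expectations gives \eqref{eq:lorenz}.

Put $\eta=\log(r_2/r_1)$. Then $\Theta(r_1,r_2)$ is the expectation of $\cosh(\eta(X')-\eta(X''))$, where $X',X''$ are independent and have the law of $X$ reweighted by $r_1r_2$. Replace $(\log r_1)'$ and $(\log r_2)'$ by their minimum and maximum, keeping $r_1(1)$ and $r_2(1)$. This preserves the hypotheses and the product $r_1r_2$, and it replaces $\eta'$ by $|\eta'|$. So it does not decrease $\Theta$, and we may assume that $r_2/r_1$ is non-decreasing.

Now apply \eqref{eq:lorenz} to $Y=r_1/r_2$ and $Z=1/r_2$, under the law of $X$ reweighted by $r_2^2$. This gives $\Theta(r_1,r_2)\leq\Theta(1,r_2)$. A second application, to $Y=r_2(X)$ and $Z=X$ under the original law, gives $\Theta(1,r_2)\leq\E X^2/(\E X)^2$.
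\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Let $S$ have the gamma distribution with shape $\gamma=-1/\alpha>n$ and mean $1$. Then
\begin{equation}\label{eq:gamma}
\E\,e^{-St}=\Phi_\alpha(t),\qquad\E\,S^{-d}=w_d .
\end{equation}
Assume $\|f\|_1>0$. Let $\varphi_0,\varphi_1,\varphi_2,\varphi_3$ be the bases of $f$, $f\star_\alpha g$, $f\star_\alpha h$ and $f\star_\alpha g\star_\alpha h$, and put $I_l(s)=\int e^{-s\varphi_l}$. By \eqref{eq:gamma}, the integrals of these four functions are the numbers $\E I_l(S)$. Multiplication by $s>0$ commutes with infimal convolution, so Theorem~\ref{thm:main} gives
\[
I_0(s)I_3(s)\leq\binom n{\lfloor n/2\rfloor}I_1(s)I_2(s).
\]
Each $I_l$ is smooth, positive and non-increasing. Moreover, $s^nI_l(s)=\int e^{-s\varphi_l(x/s)}\dd x$ is non-decreasing, because $\varphi_l$ is convex and vanishes at $0$. Hence Lemma~\ref{lem:reverseCS} applies with $X=S^{-n/2}$, $r_1(X)=\sqrt{I_0(S)}$ and $r_2(X)=\sqrt{I_3(S)}$. Together with the Cauchy--Schwarz inequality, it yields
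\[
\E I_0\;\E I_3\leq\frac{w_n}{w_{n/2}^2}\Big(\E\sqrt{I_0I_3}\Big)^2\leq\binom n{\lfloor n/2\rfloor}\frac{w_n}{w_{n/2}^2}\,\E I_1\;\E I_2 .
\]

By Lemma~\ref{lem:example}, the optimal constant is at least $\binom n{\lfloor n/2\rfloor}w_n/(w_{\lfloor n/2\rfloor}w_{\lceil n/2\rceil})$. For even $n$, the two bounds agree. For odd $n\geq3$, put $x=\gamma-\frac{n+1}2>\frac{n-1}2$. Since $\Gamma(x+1)^2\leq\Gamma(x+\frac12)\Gamma(x+\frac32)$, the ratio of the two bounds is
\[
\frac{\Gamma(x)\Gamma(x+1)}{\Gamma(x+\frac12)^2}\leq\frac{x+\frac12}{x}\leq\frac n{n-1}.\qedhere
\]
\end{proof}

\section{Optimal exponential rates for different convolutions}\label{sec:rates}

In this section, $X\lesssim Y$ means $X\leq C_0n^{C_0}Y$ with an absolute constant $C_0$, and $0^0=1$. Let $f,g,h\in C_0(\R^n)$. For $t\geq0$, let $A_t,B_t,C_t$ be the sets on which $f,g,h$, respectively, are at least $e^{-t}$.

If $v\geq0$ is non-decreasing and $v(t)/t^n$ is non-increasing, then splitting the integral at $t=n$ gives
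\[
\int_0^\infty e^{-t}v(t)\dd t\leq4n\sup_{0\leq t\leq n}e^{-t}v(t).
\]
Apply this to $|A_t|$ and to $|A_t+B_t+C_t|$, and keep the largest term in the mixed volume expansion of the latter. We obtain $r,t\in[0,n]$ and nonnegative integers with $i+j+k=n$ such that
\begin{equation}\label{eq:M}
\|f\|_1\|f\oplus g\oplus h\|_1\lesssim M:=e^{-r-t}\,|P|\binom n{i,j,k}V(B[i],C[j],Q[k]),
\end{equation}
where $P=A_r$, $Q=A_t$, $B=B_t$ and $C=C_t$. We keep this notation in the next two proofs. A similar passage to single level sets, followed by the tensor power trick, is used by Fu and Li \cite{FL}.

\begin{prop}\label{prop:five}
We have $c_n(-\infty,0)\leq5^n$.
\end{prop}

\begin{proof}
Assume $\|f\|_1>0$, and apply Lemma~\ref{lem:indicator} to $F=f$, $K_1=\frac inB$ and $K_2=\frac jnC$. By log-concavity, $g\geq e^{-it/n}1_{K_1}$ and $h\geq e^{-jt/n}1_{K_2}$. Hence
\[
a_{(i,0)}\leq e^{it/n}\|f\star_0g\|_1,\qquad a_{(0,j)}\leq e^{jt/n}\|f\star_0h\|_1 .
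\]
Also $A_s\supset\frac knQ$ for $s\geq kt/n$. By \eqref{eq:layer} and Stirling's formula,
\begin{align*}
a_{(i,j)}&=\binom n{i,j,k}\int_0^\infty e^{-s}\,V(K_1[i],K_2[j],A_s[k])\dd s\\
&\geq\binom n{i,j,k}\frac{i^ij^jk^k}{n^n}\,e^{-kt/n}\,V(B[i],C[j],Q[k])\\
&\gtrsim e^{-kt/n}\,V(B[i],C[j],Q[k]).
\end{align*}
Now \eqref{eq:coeff} gives
\[
\|f\|_1\,e^{-t}\,V(B[i],C[j],Q[k])\lesssim2^{i+j}\|f\star_0g\|_1\|f\star_0h\|_1 .
\]
Since $e^{-r}|P|\leq\|f\|_1$ and $\binom n{i,j,k}2^{i+j}\leq5^n$, it follows from \eqref{eq:M} that $c_n(-\infty,0)\lesssim5^n$.

To remove the polynomial factor, take $N$-fold tensor powers of $f,g,h$. The Asplund product commutes with tensor powers, and the quasi-sum of the tensor powers is at least the tensor power of the quasi-sum. Hence $c_n(-\infty,0)^N\leq c_{nN}(-\infty,0)$. Take $N$-th roots and let $N\to\infty$.
\end{proof}

\begin{prop}\label{prop:quasi}
We have $c_n(-\infty,-\infty)\lesssim(16/7)^n$.
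\end{prop}

\begin{proof}
Put $\Pi=\|f\oplus g\|_1\|f\oplus h\|_1$. By \eqref{eq:M}, it is enough to prove $M\lesssim(16/7)^n\Pi$. We shall use that $2<3^{3/4}<16/7$.

\smallskip\noindent\textbf{Case 1:} $r\geq t$. The log-concave function $F=\min\{f,e^{-t}\}$ satisfies
\[
\|F\|_1\geq e^{-r}|P|,\qquad\|F\star_01_{B+C}\|_1\geq e^{-t}|Q+B+C| .
\]
Also $F\star_01_B\leq f\oplus g$ and $F\star_01_C\leq f\oplus h$. So \eqref{eq:indicator} gives $M\leq2^n\Pi$.

\smallskip
In the remaining cases $r<t$, so that $P\subset Q$. Let $0\leq\theta\leq\sigma\leq1$ and $s=(1-\sigma)r+\sigma t$. Then $A_s\supset(1-\theta)P+\theta Q$ and $B_s\supset\sigma B$, and therefore
\begin{equation}\label{eq:lower}
\|f\oplus g\|_1\geq e^{-s}\,|(1-\theta)P+\theta Q+\sigma B| .
\end{equation}
The same holds with $h$ and $C$ in place of $g$ and $B$.

\smallskip\noindent\textbf{Case 2:} $r<t$ and $k\leq3n/4$. Put $p=i+j$. Lemma~\ref{lem:bezout} and the inequality $|P|\leq V(P[p],Q[k])$ give
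\[
|P|\,V(B[i],C[j],Q[k])\leq\binom pi\,V(B[i],P[j],Q[k])\,V(C[j],P[i],Q[k]).
\]
By \eqref{eq:lower} with $\sigma=1/2$,
\[
\|f\oplus g\|_1\geq e^{-(r+t)/2}\binom n{i,j,k}2^{-i}(1-\theta)^j\theta^k\,V(B[i],P[j],Q[k]),
\]
and similarly for $h$, with $i$ and $j$ exchanged. Writing $x=k/n$, we obtain
\[
M\leq\binom nk^{-1}\frac{2^p}{(1-\theta)^p\,\theta^{2k}}\,\Pi\lesssim\bigg(x^x\Big(\frac{2(1-x)}{1-\theta}\Big)^{1-x}\theta^{-2x}\bigg)^n\Pi .
\]
If $x\leq1/3$, choose $\theta=2x/(1+x)\leq1/2$. The expression in parentheses becomes $2^{1-3x}(1+x)^{1+x}x^{-x}$. Its logarithm is concave with critical point $x=1/7$, where the expression equals $16/7$. If $1/3\leq x\leq3/4$, choose $\theta=1/2$. The expression becomes $4x^x(1-x)^{1-x}\leq3^{3/4}$.

\smallskip\noindent\textbf{Case 3:} $r<t$ and $k>3n/4$. By symmetry we may assume $i\leq j$, so that $i\leq n/8$. Using Lemma~\ref{lem:bezout} with $p=d=n$ and the inclusion $P\subset Q+C$, we get
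\begin{align*}
M&\leq e^{-r-t}\binom ni|P|\,V(B[i],(Q+C)[n-i])\\
&\leq e^{-r-t}\binom ni^2V(B[i],P[n-i])\,|Q+C| .
\end{align*}
We have $e^{-t}|Q+C|\leq\|f\oplus h\|_1$. By \eqref{eq:lower} with $\theta=0$ and $\sigma=1/8$,
\[
\|f\oplus g\|_1\geq e^{-r-n/8}\,8^{-i}\binom niV(B[i],P[n-i]).
\]
Finally, $\binom ni8^i\leq(8en/i)^i\leq(64e)^{n/8}$. Hence $M\leq(8e)^{n/4}\Pi\leq3^{3n/4}\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
For $-\infty<\alpha<0$, the $\alpha$-sum of two or three functions lies between their quasi-sum and $3^{1/\alpha}$ times their quasi-sum. This follows from the inequality
\[
\max\{a,b,c\}\leq a+b+c-2\leq3\max\{a,b,c\}\qquad(a,b,c\geq1),
\]
applied to the $\alpha$-th powers of the functions. Together with \eqref{eq:monotone} and Proposition~\ref{prop:five}, this gives $c_n(\alpha,\beta)\leq c_n(-\infty,0)\leq5^n$.

By \eqref{eq:monotone} and Theorem~\ref{thm:main}, $c_n(0,\beta)\leq\binom n{\lfloor n/2\rfloor}$. Equality holds because the functions $g_i$ in Lemma~\ref{lem:example} are indicators, so that $f\star_\beta g_i$ does not depend on $\beta$.

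Let $\alpha<0$. Up to factors independent of $n$, the constant $c_n(\alpha,0)$ equals $c_n(-\infty,0)$, and $c_n(\alpha,\beta)$ equals $c_n(-\infty,-\infty)$ when $\beta<0$. The two remaining limits now follow from Propositions~\ref{prop:five} and~\ref{prop:quasi} and Lemma~\ref{lem:example2}.
\end{proof}

\appendix

\section{}\label{app}

The examples below are modelled on the extremizers of the local Loomis--Whitney inequalities in \cite{AAGJV}, which also supply the lower bounds in \cite{FMZ,N}. We use the following fact. Let $K$ be a convex body, and let $L$ be a convex body in a $j$-dimensional subspace $E$. As $R\to\infty$, the quantity $R^{-j}|K+RL|$ decreases to the $j$-dimensional volume of $L$ times the volume of the projection of $K$ onto $E^\perp$.

\begin{lemma}\label{lem:example}
Let $\alpha\in(-1/n,0]$ and $|\bj|=n$. There are $f\in C_\alpha(\R^n)$ and indicator functions $g_1,\dots,g_m\in C_0(\R^n)$, depending on $R>0$, such that
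\[
\lim_{R\to\infty}\frac{\|f\|_1^{m-1}\|g_1\star_\alpha\dots\star_\alpha g_m\|_1}{\prod_i\|f\star_\alpha g_i\|_1}=b(\bj)\,\frac{w_n^{m-1}}{\prod_iw_{n-j_i}} .
\]
\end{lemma}

\begin{proof}
Write $\R^n=\R^{j_1}\times\dots\times\R^{j_m}$. Let $K$ be the product of the standard simplices of the factors, and let $f=\Phi_\alpha(\|\cdot\|_K)$. Let $g_i$ be the indicator of the cube $[0,R]^{j_i}$ in the $i$-th factor. Then $\|g_1\star_\alpha\dots\star_\alpha g_m\|_1=R^n$.

Put $J=\prod_lj_l!$. The volume of $K$ is $1/J$, and its projection along the $i$-th factor has volume $j_i!/J$. By \eqref{eq:gamma} and integration over level sets,
\[
\|f\|_1=\frac{n!\,w_n}{J},\qquad\lim_{R\to\infty}\frac{\|f\star_\alpha g_i\|_1}{R^{j_i}}=\frac{(n-j_i)!\,j_i!\,w_{n-j_i}}{J}.
\]
Substituting these values gives the stated limit.
\end{proof}

\begin{lemma}\label{lem:example2}
We have $c_n(-\infty,0)\gtrsim5^n$ and $c_n(-\infty,-\infty)\gtrsim(16/7)^n$.
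\end{lemma}

\begin{proof}
Let $i+j+k=n$ and $p=i+j$. Let $\Delta_1,\Delta_2,\Delta_3$ be the standard simplices in the three factors of $\R^i\times\R^j\times\R^k$. Put
\[
A=\{(x,y,z)\in\R^n_+:\max\{|x|_1,|y|_1\}+|z|_1\leq1\}.
\]
Then $|A|=\binom pi/n!$ and $A\supset\Delta_3$. For $R>1$, let $g=\exp(-\|\cdot\|_{R\Delta_1})$ and $h=\exp(-\|\cdot\|_{R\Delta_2})$.

First take $f=\exp(-\|\cdot\|_A)$. Then $\|f\|_1=\binom pi$ and
\[
\|f\oplus g\oplus h\|_1=n!\,|A+R\Delta_1+R\Delta_2|\geq\binom n{i,j,k}R^p .
\]
The convex hull of $A\cup R\Delta_1$ lies in the simplex
\[
\{(x,y,z)\in\R^n_+:|x|_1/R+(1-1/R)|y|_1+|z|_1\leq1\}.
\]
So $\|f\star_0g\|_1\leq R^i(1-1/R)^{-j}$, and similarly for $h$. Letting $R\to\infty$, we get
\[
c_n(-\infty,0)\geq\binom pi\binom n{i,j,k}.
\]
For $i=j=\lfloor2n/5\rfloor$, Stirling's formula shows that this is $\gtrsim5^n$.

Next take $f=1_A$. Then
\[
\|f\oplus g\oplus h\|_1=\int_0^\infty e^{-t}|A+tR\Delta_1+tR\Delta_2|\dd t\geq\binom pi\frac{R^p}{k!}.
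\]
Moreover, $R^{-i}\|f\oplus g\|_1\to1/(j+k)!$ and $R^{-j}\|f\oplus h\|_1\to1/(i+k)!$ as $R\to\infty$. Hence
\[
c_n(-\infty,-\infty)\geq\binom pi^2\frac{(i+k)!\,(j+k)!}{n!\,k!}.
\]
For $i=j=\lfloor3n/7\rfloor$, Stirling's formula shows that this is
\[
\gtrsim\big(4^{6/7}\,(4/7)^{8/7}\,7^{1/7}\big)^n=(16/7)^n.\qedhere
\]
\end{proof}

\end{document}
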